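\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{A Tight 4/3 Bound for Unit-Cost 3-Edge-Connectivity\\ and a 1.56-Approximation for 3-ECSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that every fractionally $k$-edge-connected graph can be rounded to a $(k-1)$-edge-connected subgraph at no extra cost. Fu, Klein, and Koh~\cite{FKK26} recently proved the case $k=3$. The next case would determine the integrality gap of the cut LP for the 3-edge-connected spanning multisubgraph problem (3-ECSM), where the classical upper bound of $5/3$ has been improved only by a tiny constant.

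In this paper, we prove the case $k=4$ for unit costs. More strongly, we show that the integrality gap of the cut LP for the smallest 3-edge-connected spanning subgraph of a multigraph is exactly $4/3$. For 3-ECSM with arbitrary costs, we give a randomized algorithm whose expected cost is at most $1.56$ times the LP value.
\end{abstract}

\section{Introduction}

A basic task in network design is to build a cheap network that survives the failure of a few links. Given a multigraph $G=(V,E)$ on $n$ vertices with costs $c(e)\ge 0$, the \emph{$k$-edge-connected spanning subgraph problem} ($k$-ECSS) asks for a cheapest set of edges that contains at least $k$ edges of every cut. In the \emph{multisubgraph} version ($k$-ECSM), an edge may be bought several times, and each copy is paid for. An instance has \emph{unit costs} if $c(e)=1$ for all $e\in E$.

For 3-ECSM, the classical algorithm takes the union of a Christofides tour and a minimum spanning tree. Its performance guarantee is $\frac53$ (Frederickson and J\'aJ\'a~\cite{FJ82}; Goemans and Bertsimas~\cite{GB93}). Using the tour of Karlin, Klein, and Oveis Gharan~\cite{KKO22} lowers this by a tiny constant. Much more has been achieved for large $k$. Karlin, Klein, Oveis Gharan, and Zhang~\cite{KKOZ22} obtained the ratio $1+5.06/\sqrt{k}$ for $k$-ECSM, and Hershkowitz, Klein, and Zenklusen~\cite{HKZ24} obtained $1+10/k$. The latter was improved by Nutov and Cohen~\cite{NC25}, and then to $1+2/k$ for even $k$ and $1+3/k$ for odd $k$ by Kumar and Swamy~\cite{KS25} (see also Nutov~\cite{Nutov25}). None of these bounds is below $\frac53$ when $k=3$.

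All of these guarantees hold relative to the \emph{cut LP}. Let $\delta(S)$ be the set of edges with exactly one endpoint in $S$, and write $x(F)=\sum_{e\in F}x(e)$. The relaxation is
\begin{align*}
\text{Min}\quad & \sum_{e\in E}c(e)x(e)\\
(CUT_k)\qquad\text{subject to:}\quad & x(\delta(S))\ge k, && \forall\, \emptyset\ne S\subsetneq V,\\
& x(e)\ge 0, && \forall e\in E.
\end{align*}
For $k$-ECSS one adds the constraints $x(e)\le 1$. The \emph{integrality gap} is the supremum, over all instances, of the ratio of the optimal integer value to the LP value.

For $k=3$ the gap is at least $\frac43$, already for unit costs. Take a cycle on $n\ge 3$ vertices, replace each edge by two parallel edges, and put $x(e)=\frac34$ everywhere. This is feasible and has value $\frac32 n$. Any two of the $n$ parallel classes form a cut, so a 3-edge-connected subgraph or multisubgraph has at least $2n-1$ edges.

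The results of~\cite{HKZ24,NC25,KS25,Nutov25} come from rounding a solution of the cut LP with no increase in cost and a small loss in connectivity. The loss in~\cite{KS25} is two for even $k$ and three for odd $k$. The main open question in this line of work is whether a loss of one is possible.

\begin{conjecture}[see Fu, Klein, and Koh~\cite{FKK26}]\label{conj:main}
If $x\in[0,1]^E$ is feasible for $(CUT_k)$, then $G$ has a $(k-1)$-edge-connected spanning subgraph of cost at most $\sum_{e}c(e)x(e)$.
\end{conjecture}

\noindent The case $k=2$ follows from the description of the spanning tree polytope. Fu, Klein, and Koh~\cite{FKK26} proved the case $k=3$, whose multisubgraph version is Wolsey's analysis of Christofides' algorithm~\cite{Wolsey80}. By scaling, the case $k=4$ would imply that the example above is the worst one for 3-ECSM.

Unit costs have been studied in their own right. Gabow, Goemans, Tardos, and Williamson~\cite{GGTW09} bound the integrality gap of unit-cost $k$-ECSS by $1+2/k$, and Gabow and Gallagher~\cite{GG12} improve this to about $1+1.91/k$. In the setting of Conjecture~\ref{conj:main}, Kumar and Swamy~\cite{KS25} find a $(k-1)$-edge-connected subgraph with at most $(1+\frac4{3k})x(E)$ edges, which is $\frac43x(E)$ for $k=4$. For unit-cost 3-ECSS, Gabow~\cite{Gabow04} gives a $\frac32$-approximation algorithm and Gubbala and Raghavachari~\cite{GR07} give a $\frac43$-approximation algorithm. These two guarantees are stated relative to the integer optimum, and we do not know of an earlier proof of $\frac43$ relative to the LP.

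The contribution of this paper is to determine the integrality gap for 3-edge-connectivity with unit costs, and to narrow it for 3-ECSM with general costs.

We start with general costs, where we prove an upper bound of $1.56$. We augment a minimum spanning tree in two ways. The first adds two parity joins and then duplicates some tree edges. Each join is computed with modified costs that account for the duplications it will cause. This gives the ratio $\frac32$ when the fundamental cuts of the tree are tight in the LP, and it gets worse as these cuts acquire slack. The second way adds a random spanning tree and repairs it by the method of~\cite{KKOZ22}, and it gets better with slack. The cheaper of the two solutions gives the bound. As a consequence we also obtain the ratio $1.42$ for 4-ECSM, for which the previous bound was just below $\frac32$.

For unit costs, we show that every 3-edge-connected multigraph has a 3-edge-connected spanning subgraph with at most $\frac43x(E)-1$ edges, where $x$ is any solution of $(CUT_3)$. The doubled cycle attains this bound for every $n\ge3$, and the case $k=4$ of Conjecture~\ref{conj:main} for unit costs follows. The proof augments a depth-first search tree, as Khuller and Vishkin~\cite{KV94} do for 2-edge-connectivity. We describe an integral polytope whose integer points are valid augmentations, and we show that $\frac23x$ lifts to a point of it. The lift divides each edge between a tree copy and a spare copy, which removes the need for degree constraints. Schalekamp, Williamson, and van Zuylen~\cite{SWvZ12} use mandatory and optional copies of vertices in a similar way to place a scaled subtour LP solution in a matching polytope.

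All of our algorithms run in polynomial time, and only the one that samples a spanning tree is randomized. We do not settle the case of general costs: the integrality gap of 3-ECSM is left between $\frac43$ and $1.56$.

The paper is organized as follows. Section~\ref{sec:prelims} fixes notation and collects the polyhedral facts that we use. Section~\ref{sec:general} treats general costs, and Section~\ref{sec:unit} proves the tight bound for unit costs. Section~\ref{sec:conc} states a conjecture that would give the ratio $\frac32$ in general.

\section{Preliminaries}
\label{sec:prelims}

We assume that $G$ is connected and loopless, with $n\ge2$. A multisubgraph is identified with its vector of multiplicities in $\mathbb{Z}_{\ge0}^E$, so that $F+F'$ is the multiset union. For vectors $w,y\in\mathbb{R}^E$ we write $w(y)=\sum_e w(e)y(e)$. The set of edges with both endpoints in $S$ is $E[S]$, and $a^+=\max\{a,0\}$.

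Throughout, $x$ is a solution of $(CUT_3)$ and $z=\frac23x$. The only property of $z$ that we use is
\begin{equation}\label{eq:z}
z\ge 0\qquad\text{and}\qquad z(\delta(S))\ge2\quad\text{for all }\emptyset\ne S\subsetneq V.
\end{equation}
Summing over the parts of a partition of $V$ into $t\ge2$ sets shows that the edges between different parts have $z$-value at least $t$. In particular, $z(E)\ge n$.

Fix a root $r\in V$. For a spanning tree $T$ and $e\in T$, let $D_e$ be the vertex set of the component of $T-e$ that does not contain $r$. We call $\delta(D_e)$ the \emph{fundamental cut} of $e$, and
\[
\eta(e)=z(\delta(D_e))-2\ \ge 0
\]
its \emph{slack}. An edge $g\in E$ \emph{covers} $e$ if $g\in\delta(D_e)$. The edges covered by $g$ form the path $P_g$ in $T$ between the endpoints of $g$. A copy of a tree edge $e$ covers only $e$. We call a multisubgraph $F$ an \emph{augmentation} of $T$ if $T+F$ is 3-edge-connected.

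\begin{lemma}\label{lem:cuts}
A multisubgraph $F$ is an augmentation of $T$ if
\begin{enumerate}
\item[(a)] $F(\delta(D_e))\ge2$ for every $e\in T$, and
\item[(b)] for any two distinct $e,f\in T$, some edge of $F$ covers exactly one of them.
\end{enumerate}
Condition (b) holds whenever $F$ contains a spanning tree.
\end{lemma}

\begin{proof}
Let $\emptyset\ne S\subseteq V-r$. A vertex lies in $S$ exactly when its tree path to $r$ has an odd number of edges in $\delta(S)$. Hence $S$ is the symmetric difference of the sets $D_e$ with $e\in T\cap\delta(S)$. If there is one such edge, (a) applies. If there are two, say $e$ and $f$, then $\delta(S)=\delta(D_e)\sd\delta(D_f)$ and (b) applies. Otherwise $T$ alone has three edges in $\delta(S)$. Finally, a spanning tree meets every cut $\delta(D_e\sd D_f)$.
\end{proof}

For $Q\subseteq V$ of even size, a \emph{$Q$-join} is a set of edges whose odd-degree vertices are exactly those of $Q$. Edmonds and Johnson~\cite{EJ73} show that a nonnegative vector dominates a convex combination of $Q$-joins if it has value at least one on every cut $\delta(S)$ with $|S\cap Q|$ odd. Thus for any weights $w\ge0$,
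\begin{equation}\label{eq:join}
\text{a minimum-weight $Q$-join has weight at most }\tfrac12w(z),
\end{equation}
and it can be found in polynomial time. If $Q$ is the set of odd-degree vertices of $T$, then every $|D_e\cap Q|$ is odd, so every $Q$-join covers every edge of $T$.

By a theorem of Edmonds~\cite{Edmonds70}, the spanning tree polytope consists of the vectors $y\ge0$ with $y(E)=n-1$ and $y(E[S])\le|S|-1$ for all nonempty $S\subseteq V$. We need a point of it below $z$ that is not too sparse inside any set.

\begin{lemma}\label{lem:tree}
In polynomial time one can find a point $z_0\le z$ of the spanning tree polytope such that $z_0(E[S])\ge|S|-\frac12z(\delta(S))$ for all $S\subseteq V-r$.
\end{lemma}

\begin{proof}
Replace each edge $g$ by two opposite arcs of capacity $\frac12z(g)$. The arcs leaving a nonempty set $S\subseteq V-r$ have total capacity $\frac12z(\delta(S))\ge1$. By Edmonds' theorem on arborescences~\cite{Edmonds67} (see~\cite[Chapter 52]{Schrijver}), the capacity vector dominates a convex combination $a$ of spanning arborescences directed towards $r$. Such an $a$ can be found by linear programming. Let $z_0(g)$ be the sum of $a$ over the two arcs of $g$. The arcs with tail in $S$ have $a$-value exactly $|S|$, and those that leave $S$ have $a$-value at most $\frac12z(\delta(S))$.
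\end{proof}

In particular, a minimum spanning tree costs at most $c(z)$.

\section{Integrality Gaps for General Costs}
\label{sec:general}

In this section we give two bounds on the cost of augmenting an arbitrary spanning tree $T$, and then we combine them. Both have the form $c(z)$ plus a fraction of the cost of each tree edge, where the fraction depends on the slack of the edge.

The first bound uses two joins. Together they give condition (a) of Lemma~\ref{lem:cuts} at cost $c(z)$, so it remains to separate tree edges that are covered by the same join edges. We do this by duplicating tree edges, and we let the joins decide which ones.

\begin{theorem}\label{thm:joins}
For any spanning tree $T$, one can find in deterministic polynomial time an augmentation of cost at most
\[
c(z)+\sum_{e\in T}c(e)\min\left\{1,\ \frac{1+3\eta(e)}4\right\}.
\]
\end{theorem}

\begin{proof}
Let $Q$ be the set of odd-degree vertices of $T$. Let $A=\{e\in T:\eta(e)<1\}$, and for $\tau\ge0$ let $A_\tau=\{e\in A:c(e)>\tau\}$. For a multisubgraph $J$, two edges of $A$ are in the same \emph{$J$-class} if they are covered by the same edges of $J$. All integrals below are over $\tau\in[0,\infty)$. They are finite sums, since $A_\tau$ changes at most $n-1$ times.

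To choose the first join, define
\[
w_1(g)=\frac12\int\bigl(|P_g\cap A_\tau|-1\bigr)^+\,d\tau,
\]
and let $J_1$ be a $Q$-join of minimum weight with respect to $c+w_1$. Every tree edge is covered by $J_1$, so each $J_1$-class $K$ lies on a path $P_g$ with $g\in J_1$. Order $K$ along this path. Let $R_\tau$ be the set of pairs $(e,e')$ such that, for some $J_1$-class $K$, the edge $e'$ is the successor of $e$ in $K\cap A_\tau$.

To choose the second join, define
\[
w_2(g)=\int\bigl|\{(e,e')\in R_\tau: g\text{ covers both $e$ and $e'$}\}\bigr|\,d\tau,
\]
and let $J_2$ be a $Q$-join of minimum weight with respect to $c+w_2$. Finally, let $\Delta$ contain all edges of each $(J_1+J_2)$-class except for one most expensive edge. We output
\[
F=J_1+J_2+\Delta+(T\setminus A).
\]

We first check that $F$ is an augmentation. Condition (a) holds because each join covers every tree edge. For (b), let $e,f\in T$ be distinct. If one of them is in $\Delta$ or in $T\setminus A$, then its copy in $F$ covers it and not the other. Otherwise $e$ and $f$ lie in different $(J_1+J_2)$-classes, so an edge of $J_1+J_2$ covers exactly one of them.

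We bound the cost in three steps.

\begin{claim}\label{cl:1}
$c(\Delta)\le w_2(J_2)$.
\end{claim}

\begin{proof}
Fix $\tau$, and let $L$ be a $(J_1+J_2)$-class that meets $A_\tau$. Exactly $|L\cap A_\tau|-1$ edges of $L\cap A_\tau$ are in $\Delta$. The class $L$ is contained in a $J_1$-class $K$ and inherits its order. Let $e$ be any edge of $L\cap A_\tau$ other than the last, and let $f$ be a later one. Some $g\in J_2$ covers $e$, and it covers $f$ too because both are in $L$. Therefore $g$ covers all tree edges between $e$ and $f$, and in particular the successor $e'$ of $e$ in $K\cap A_\tau$. Different edges $e$ give different pairs $(e,e')\in R_\tau$. So $|\Delta\cap A_\tau|$ is at most the number of pairs in $R_\tau$ whose two edges are covered by a common edge of $J_2$. Integrating over $\tau$ proves the claim.
\end{proof}

\begin{claim}\label{cl:2}
$w_2(z)\le2w_1(J_1)+\sum_{e\in A}c(e)\eta(e)$.
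\end{claim}

\begin{proof}
For distinct $e,e'\in T$, the set $\delta(D_e)\sd\delta(D_{e'})$ is a cut and has $z$-value at least two. Hence
\[
z\bigl(\delta(D_e)\cap\delta(D_{e'})\bigr)\le\frac{(2+\eta(e))+(2+\eta(e'))-2}{2}=1+\frac{\eta(e)+\eta(e')}2 .
\]
Each edge of $A_\tau$ occurs in at most two pairs of $R_\tau$, so
\[
w_2(z)\le\int\Bigl(|R_\tau|+\sum_{e\in A_\tau}\eta(e)\Bigr)d\tau=\int|R_\tau|\,d\tau+\sum_{e\in A}c(e)\eta(e).
\]
Now assign each $J_1$-class to one edge of $J_1$ that covers it. The classes assigned to $g$ are disjoint subsets of $P_g$, so together they contribute at most $(|P_g\cap A_\tau|-1)^+$ pairs to $R_\tau$. Thus $\int|R_\tau|\,d\tau\le2w_1(J_1)$.
\end{proof}

\begin{claim}\label{cl:3}
$w_1(z)\le\frac12\sum_{e\in A}c(e)(1+\eta(e))$.
\end{claim}

\begin{proof}
Fix $\tau$ with $A_\tau\neq\emptyset$. The edges $g$ with $P_g\cap A_\tau\ne\emptyset$ are those that join two of the $|A_\tau|+1$ components of $T-A_\tau$. They have $z$-value at least $|A_\tau|+1$. Therefore
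\[
\sum_{g\in E}z(g)\bigl(|P_g\cap A_\tau|-1\bigr)^+\le\sum_{e\in A_\tau}z(\delta(D_e))-|A_\tau|=\sum_{e\in A_\tau}(1+\eta(e)).
\]
The inequality between the outer terms also holds if $A_\tau=\emptyset$. Integrating proves the claim.
\end{proof}

By Claim~\ref{cl:1}, by~\eqref{eq:join} for the weights $c+w_2$, and by Claim~\ref{cl:2},
\[
c(J_2)+c(\Delta)\le\frac12c(z)+w_1(J_1)+\frac12\sum_{e\in A}c(e)\eta(e).
\]
By~\eqref{eq:join} for the weights $c+w_1$, and by Claim~\ref{cl:3},
\[
c(J_1)+w_1(J_1)\le\frac12c(z)+\frac14\sum_{e\in A}c(e)(1+\eta(e)).
\]
Adding the two inequalities gives
\[
c(F)\le c(z)+\sum_{e\in A}c(e)\frac{1+3\eta(e)}4+\sum_{e\in T\setminus A}c(e),
\]
which is the stated bound.
\end{proof}

If $T$ is a minimum spanning tree and no fundamental cut has slack, then $T+F$ costs at most $\frac94c(z)=\frac32c(x)$.

To deal with slack we use a random tree. The next lemma applies the sampling and repair method of Karlin, Klein, Oveis Gharan, and Zhang~\cite{KKOZ22} to a fixed tree. The idea is theirs; we give the proof because we need the dependence on $\eta$. For weights $\lambda\ge0$, a \emph{$\lambda$-uniform} spanning tree is chosen with probability proportional to the product of the weights of its edges. Such a tree can be sampled in polynomial time. We use two known facts.
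\begin{itemize}
\item Given a point $z_0$ of the spanning tree polytope and a fixed $\varepsilon>0$, one can compute in polynomial time weights $\lambda$ such that the $\lambda$-uniform tree contains each edge $g$ with probability at most $(1+\varepsilon)z_0(g)$ (Asadpour et al.~\cite{AGMOS17}).
\item The number of edges that a $\lambda$-uniform tree has in a fixed edge set is distributed as a sum of independent Bernoulli variables (\cite{BBL09,Pitman97}; see~\cite[Section 2]{KKOZ22}).
\end{itemize}

\begin{lemma}\label{lem:random}
For any spanning tree $T$ and any fixed $\varepsilon>0$, one can sample in polynomial time an augmentation of expected cost at most
\[
(1+\varepsilon)c(z)+\sum_{e\in T}c(e)\exp(-1-\eta(e)).
\]
\end{lemma}

\begin{proof}
Take $z_0$ from Lemma~\ref{lem:tree}, and sample a $\lambda$-uniform tree $F_0$ with marginals $\mu\le(1+\varepsilon)z_0$. Obtain $F_1$ by rounding each coordinate of $(z-\mu)^+$ to one of the two nearest integers, preserving its expectation, independently of the other coordinates and of $F_0$. Then $F'=F_0+F_1$ satisfies $z\le\Exp[F']\le(1+\varepsilon)z$. Let $F$ consist of $F'$ and a copy of each $e\in T$ with $F'(\delta(D_e))=1$. Since $F'$ contains a spanning tree, $F$ is an augmentation by Lemma~\ref{lem:cuts}.

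For $e\in T$, the variable $F'(\delta(D_e))$ is distributed as a sum of independent Bernoulli variables and has mean at least $2+\eta(e)$. It is never zero, so one of the Bernoulli variables is identically one. The success probabilities $p_i$ of the others sum to at least $1+\eta(e)$. Hence $e$ is copied with probability $\prod_i(1-p_i)\le\exp(-1-\eta(e))$.
\end{proof}

\begin{theorem}\label{thm:general}
There is a randomized polynomial-time algorithm that, given a solution $x$ of $(CUT_3)$, returns a 3-edge-connected spanning multisubgraph of expected cost at most $1.56\,c(x)$. In particular, the integrality gap of 3-ECSM is at most $1.56$.
\end{theorem}

\begin{proof}
Let $T$ be a minimum spanning tree. Compute the augmentations of Theorem~\ref{thm:joins} and of Lemma~\ref{lem:random} with $\varepsilon=10^{-5}$, and add the cheaper one to $T$. Its expected cost is at most any convex combination of the two bounds. With weight $\theta=0.2366$ on the first bound, this is at most $(1+\varepsilon)c(z)+\sum_{e\in T}c(e)h(\eta(e))$, where
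\[
h(\eta)=\theta\min\left\{1,\frac{1+3\eta}4\right\}+(1-\theta)\exp(-1-\eta).
\]
The function $h$ is convex on $[0,1]$ and decreasing on $[1,\infty)$, so its maximum is attained at $0$ or at $1$. We have
\[
h(0)=0.05915+0.7634\exp(-1)<0.33999,\qquad h(1)=0.2366+0.7634\exp(-2)<0.33992.
\]
Since $c(T)\le c(z)$, the total expected cost is at most
\[
1.33999\,c(T)+1.00001\,c(z)\le2.34\,c(z)=1.56\,c(x).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:four}
There is a randomized polynomial-time algorithm for 4-ECSM whose expected cost is at most $1.42$ times the value of $(CUT_4)$.
\end{corollary}

\begin{proof}
Let $x'$ be optimal for $(CUT_4)$, so that $z=\frac12x'$ satisfies~\eqref{eq:z}. Theorem~\ref{thm:general} gives a 3-edge-connected multisubgraph of expected cost at most $2.34\,c(z)$. Add a cheapest join on its odd-degree vertices, at cost at most $\frac12c(z)$. Every cut now has even size, and hence size at least four. The expected cost is at most $2.84\,c(z)=1.42\,c(x')$.
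\end{proof}

\section{A Polyhedral Proof of the Unit-Cost Bound}
\label{sec:unit}

Both bounds of the previous section pay for duplicated tree edges on top of $c(z)$. We now show that a depth-first search tree can be augmented at cost $c(z)$ alone. With unit costs all spanning trees cost the same, so we are free to start from such a tree.

Let $T$ be a depth-first search tree of $G$ with root $r$. Then every edge $g\in E$ joins a vertex $\mathrm{top}(g)$ to one of its descendants $\mathrm{bot}(g)$. Each set $D_e$ is closed under taking descendants, so
\begin{equation}\label{eq:dfs}
g\in E[D_e]\iff\mathrm{top}(g)\in D_e,
\qquad
g\in E[D_e]\cup\delta(D_e)\iff\mathrm{bot}(g)\in D_e .
\end{equation}
This allows us to count the edges of a fundamental cut as a difference. We will bound the number of edges with bottom in $D_e$ from below, and the number with top in $D_e$ from above.

If all vertices had $z$-degree two, the upper bound would come from the spanning tree constraints alone. In general they do not, and we cannot shortcut to make it so, because a shortcut may join two different branches of $T$. We therefore give the surplus its own variables. Let $E_0$ be a set of \emph{tree copies} of the edges of $E$. Let $E_1$ be a set of \emph{spare copies} of the edges of $E$, together with one loop at each vertex $v$ whose top and bottom are both $v$. Copies inherit their top, bottom, and cost, and loops have cost zero. Given integers $b(v)\ge0$ for $v\in V$, consider the following constraints on $y\in\mathbb{R}_{\ge0}^{E_0\cup E_1}$:
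\begin{align}
y(E_0)=n-1,\qquad y(E_0[S])&\le|S|-1, &&\forall\,\emptyset\ne S\subseteq V,\label{eq:p1}\\
y(\{g\in E_1:\mathrm{top}(g)=v\})&=b(v), &&\forall v\in V,\label{eq:p2}\\
y(\{g\in E_0\cup E_1:\mathrm{bot}(g)\in D_e\})&\ge|D_e|+1+b(D_e), &&\forall e\in T.\label{eq:p3}
\end{align}
We call the resulting polytope $\Pi(b)$.

\begin{theorem}\label{thm:integral}
All extreme points of $\Pi(b)$ are integral.
\end{theorem}

\noindent This is an instance of Edmonds' polymatroid intersection theorem~\cite{Edmonds70}. We give a direct proof in Appendix~\ref{sec:integral}.

For $y\in\Pi(b)$, let $\bar y\in\mathbb{R}^E$ be obtained by adding the values of the two copies of each edge and discarding the loops. Note that $c(\bar y)=c(y)$. If $y\geq 0$ satisfies~\eqref{eq:p2}, then~\eqref{eq:dfs} gives, for every $e\in T$,
\begin{equation}\label{eq:count}
y(\{g\in E_0\cup E_1:\mathrm{bot}(g)\in D_e\})=\bar y(\delta(D_e))+y(E_0[D_e])+b(D_e).
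\end{equation}

\begin{lemma}\label{lem:intpoint}
If $y$ is an integer point of $\Pi(b)$, then $\bar y$ is an augmentation of $T$.
\end{lemma}

\begin{proof}
By~\eqref{eq:p1}, the tree copies in $y$ form a spanning tree, which gives condition (b) of Lemma~\ref{lem:cuts}. For (a), we combine~\eqref{eq:count} with~\eqref{eq:p3} and~\eqref{eq:p1}:
\[
\bar y(\delta(D_e))\ge|D_e|+1-y(E_0[D_e])\ge2.\qedhere
\]
\end{proof}

The next lemma shows that $z$ itself lifts to one of these polytopes.

\begin{lemma}\label{lem:lift}
In polynomial time one can find $b$ and $y\in\Pi(b)$ with $\bar y=z$.
\end{lemma}

\begin{proof}
Take $z_0$ from Lemma~\ref{lem:tree}. Give the tree copy of $g$ the value $z_0(g)$, and the spare copy the value $z(g)-z_0(g)$. Let $s(v)$ be the total value of the spare copies with top $v$. Set $b(v)=\lceil s(v)\rceil$, and give the loop at $v$ the value $b(v)-s(v)$. Then $\bar y=z$, and~\eqref{eq:p1} and~\eqref{eq:p2} hold. By~\eqref{eq:count} and Lemma~\ref{lem:tree}, the left-hand side of~\eqref{eq:p3} is
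\[
z(\delta(D_e))+z_0(E[D_e])+b(D_e)\ \ge\ \tfrac12z(\delta(D_e))+|D_e|+b(D_e)\ \ge\ |D_e|+1+b(D_e).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dfs}
For any costs, a depth-first search tree of $G$ has an augmentation of cost at most $c(z)$, and one can be found in deterministic polynomial time.
\end{corollary}

\begin{proof}
Take $b$ from Lemma~\ref{lem:lift} and compute a cheapest extreme point of $\Pi(b)$. This takes polynomial time, since the spanning tree constraints can be separated. The point costs at most $c(z)$, is integral by Theorem~\ref{thm:integral}, and yields an augmentation by Lemma~\ref{lem:intpoint}.
\end{proof}

So far we have allowed several copies of an edge. With unit costs they can be removed for free. The analogous statement for 2-edge-connectivity is well known (see Seb\H{o} and Vygen~\cite{SV14}), and the same replacement step is used with general costs in~\cite{FKK26}.

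\begin{lemma}\label{lem:undouble}
Let $G$ be 3-edge-connected, and let $H$ be a 3-edge-connected spanning multisubgraph of $G$. In polynomial time one can find a 3-edge-connected spanning subgraph of $G$ with at most $H(E)$ edges.
\end{lemma}

\begin{proof}
Suppose that $H$ contains two copies $e',e''$ of the same edge, and view $H$ as a multigraph. If $H-e''$ is 3-edge-connected, delete $e''$.

Otherwise, every cut of size less than three in $H-e''$ comes from a cut of the form $\{e',e'',f\}$ in $H$. There is only one such cut. Indeed, the symmetric difference of two of them would be a cut of $H$ with just two edges. In this cut, $H$ uses at most two distinct edges of $G$, while $G$ has at least three. Replace $e''$ by an edge of the cut that $H$ does not use. The result is 3-edge-connected.

In both cases the number of edges does not increase, and the number of surplus copies decreases. We repeat until there are none.
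\end{proof}

\begin{theorem}\label{thm:unit}
Let $G$ be a 3-edge-connected multigraph, and let $x$ be a solution of $(CUT_3)$. In deterministic polynomial time one can find a 3-edge-connected spanning subgraph of $G$ with at most
\[
\tfrac23x(E)+n-1\ \le\ \tfrac43x(E)-1
\]
edges. The integrality gaps of unit-cost 3-ECSS and unit-cost 3-ECSM are both exactly $\frac43$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:dfs}, a depth-first search tree and its augmentation have at most $n-1+z(E)$ edges together, and $n\le z(E)=\frac23x(E)$. This step needs only that $G$ is connected, so it gives the upper bound for 3-ECSM. Lemma~\ref{lem:undouble} turns the multisubgraph into a subgraph. The doubled cycle from the introduction has $x(E)=\frac32n$ and needs $2n-1=\frac43x(E)-1$ edges in either problem.
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj:main} holds for $k=4$ and unit costs. If $x\in[0,1]^E$ is feasible for $(CUT_4)$, then $G$ has a 3-edge-connected spanning subgraph with at most $x(E)-1$ edges.
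\end{corollary}

\begin{proof}
Since $x\le1$, the graph $G$ is 4-edge-connected. Apply Theorem~\ref{thm:unit} to $\frac34x$.
\end{proof}

Adding a join as in Corollary~\ref{cor:four} also shows that the integrality gap of unit-cost 4-ECSM is at most $\frac54$.

\section{Conjectures and Conclusions}
\label{sec:conc}

For general costs, Conjecture~\ref{conj:main} predicts that the integrality gap of 3-ECSM is $\frac43$. A natural intermediate goal is $\frac32$, the classical guarantee for even $k$. It would follow from a statement about augmenting a fixed tree.

\begin{conjecture}\label{conj:aug}
For any nonnegative costs and any $z$ satisfying~\eqref{eq:z}, every spanning tree $T$ has an augmentation of cost at most $c(z)+\frac14c(T)$.
\end{conjecture}

Theorem~\ref{thm:joins} proves this when no fundamental cut has slack. Lemma~\ref{lem:random} proves it when every fundamental cut has slack at least $0.39$, and Corollary~\ref{cor:dfs} proves it for depth-first search trees. For arbitrary trees, the proof of Theorem~\ref{thm:general} gives the statement with $0.34$ in place of $\frac14$. The worst case for our analysis is a tree in which most fundamental cuts are tight and the others have slack one. It would be interesting to find a single augmentation that behaves like two joins on the former cuts and like a random tree on the latter.

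It would also be interesting to extend Corollary~\ref{cor:conj} to larger $k$. Our proof uses the fact that one spanning tree takes care of all cuts that contain two edges of $T$. For larger $k$ these cuts have a higher requirement, and we do not know an integral polytope that enforces it.

\appendix

\section{Integrality of the Augmentation Polytope}
\label{sec:integral}

We prove Theorem~\ref{thm:integral} by the standard uncrossing argument (see~\cite[Chapters 4 and 5]{LRS11}). We use the fact that the incidence matrix of the union of two laminar families on the same ground set is totally unimodular~\cite[Chapter 41]{Schrijver}.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $y$ be an extreme point of $\Pi(b)$, and let $U$ be its support. Call a nonempty set $S\subseteq V$ \emph{tight} if $y(E_0[S])=|S|-1$, and let $\chi_S$ be the incidence vector of $E_0[S]\cap U$. Say that $S$ and $L$ \emph{overlap} if $S\cap L$, $S\setminus L$, and $L\setminus S$ are all nonempty.

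Suppose that $S$ and $L$ are tight and overlap. Let $\gamma$ be the $y$-value of the tree copies between $S\setminus L$ and $L\setminus S$. Then
\[
|S|+|L|-2+\gamma=y(E_0[S\cap L])+y(E_0[S\cup L])\le|S|+|L|-2.
\]
Hence $\gamma=0$, both $S\cap L$ and $S\cup L$ are tight, and $\chi_S+\chi_L=\chi_{S\cap L}+\chi_{S\cup L}$.

Let $\mathcal L$ be a maximal laminar family of tight sets. We claim that the vectors $\chi_L$ with $L\in\mathcal L$ span $\chi_S$ for every tight $S$. If not, choose a counterexample $S$ that overlaps as few members of $\mathcal L$ as possible. By maximality it overlaps some $L\in\mathcal L$. Since $\mathcal L$ is laminar, every member that overlaps $S\cap L$ or $S\cup L$ also overlaps $S$, and $L$ overlaps neither of the two. So $\chi_{S\cap L}$ and $\chi_{S\cup L}$ are in the span, and therefore $\chi_S$ is too, a contradiction.

It follows that the restriction of $y$ to $U$ is the unique solution of the system formed by the equations $y(E_0[L])=|L|-1$ for $L\in\mathcal L$, the equations~\eqref{eq:p2}, and the constraints~\eqref{eq:p3} that hold with equality. The sets $E_0[L]$ form a laminar family. The sets in~\eqref{eq:p2} are disjoint from these and from each other, so adding them keeps the family laminar. The sets in~\eqref{eq:p3} form a second laminar family, because the sets $D_e$ do. The system therefore has a totally unimodular matrix and integer right-hand sides, and its unique solution is integral.
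\end{proof}

\end{document}
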